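\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{predl}{Proposition}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\res}{\mathop{\rm Res}\limits}
\newcommand{\mA}{\mathcal A}
\newcommand{\mT}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\pf}[1]{\noindent\underline{\emph{#1:}}\ }
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\LARGE Yang-Baxter equations with two Planck constants\\[2mm]
without the unitarity condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which invertible skew-symmetric solutions of the associative
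Yang-Baxter equation are quantum $R$-matrices. Nothing is assumed about
unitarity, nondegeneracy or poles. For every such solution, $R_{12}R_{21}$ is
the difference of a matrix function of the Planck constant and a matrix
function of the spectral parameter, and the first of these enters a universal
cubic identity. It follows that the quantum Yang-Baxter equation is equivalent
to the Yang-Baxter equation with two Planck constants, and that both are
equivalent to an explicit condition on the pole at $\hbar=0$. In particular,
the cubic identities of Levin, Olshanetsky and Zotov hold for every
skew-symmetric solution which has a classical limit.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

{\em The associative Yang-Baxter equation}
\begin{equation}\label{aybe}
R^\hbar_{ab}R^\eta_{bc}=R^\eta_{ac}R^{\hbar-\eta}_{ab}
+R^{\eta-\hbar}_{bc}R^\hbar_{ac}\,,\qquad
R^\hbar_{ab}=R^\hbar_{ab}(z_a-z_b)\,,
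\end{equation}
is a matrix form of the Fay identity for the Kronecker function
$\phi(z,\hbar)$. Its constant version goes back to \cite{FK,Aguiar}, and the
parameters were introduced in \cite{Pol1}. In this paper $R^\hbar(z)$ is a germ
at $(\hbar,z)=(0,0)$ of a meromorphic function with values in
$\Mat^{\otimes2}$, where $\Mat=\Mat(N,\C)$. It is {\em skew-symmetric} if
\begin{equation}\label{skew}
R^\hbar_{12}(z)=-R^{-\hbar}_{21}(-z)\,,
\end{equation}
and {\em invertible} if its determinant on $\C^N\otimes\C^N$ is not identically
zero. This is different from {\em nondegeneracy}, which means that $R$ defines
a generically bijective map $\Mat^*\to\Mat$.

{\em Cubic identities.} Put
\begin{equation}\label{UY}
U^\hbar(z)=R^\hbar_{12}(z)R^\hbar_{21}(-z)\,,\qquad
Y(\eta,\hbar)=R^\eta_{12}R^\hbar_{13}R^\eta_{23}
-R^\hbar_{23}R^\eta_{13}R^\hbar_{12}\,.
\end{equation}
Levin, Olshanetsky and Zotov \cite[Proposition 2.1]{LOZ} considered solutions
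of (\ref{aybe}), (\ref{skew}) which obey the unitarity condition
$U^\hbar(z)=N^2(\wp(N\hbar)-\wp(z))\,1\otimes1$. For these they proved
\begin{equation}\label{cubic}
Y(\eta,\hbar)=\big(f(\eta)-f(\hbar)\big)R^{\hbar+\eta}_{13}
\end{equation}
with $f(\hbar)=N^2\wp(N\hbar)$. Symmetrization of (\ref{cubic}) gives the
Yang-Baxter equation with two Planck constants
\begin{equation}\label{two}
R^\eta_{12}R^\hbar_{13}R^\eta_{23}+R^\hbar_{12}R^\eta_{13}R^\hbar_{23}
=R^\eta_{23}R^\hbar_{13}R^\eta_{12}+R^\hbar_{23}R^\eta_{13}R^\hbar_{12}\,,
\end{equation}
whose restriction to $\eta=\hbar$ is the quantum Yang-Baxter equation
\begin{equation}\label{qybe}
R^\hbar_{12}R^\hbar_{13}R^\hbar_{23}=R^\hbar_{23}R^\hbar_{13}R^\hbar_{12}\,.
\end{equation}
Using also the classical limit
\begin{equation}\label{cl}
R^\hbar(z)=\hbar^{-1}\,1\otimes1+r(z)+O(\hbar)\,,
\end{equation}
they obtained
\begin{equation}\label{cyc}
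R^\hbar_{12}R^\hbar_{23}R^\hbar_{31}+R^\hbar_{13}R^\hbar_{32}R^\hbar_{21}
=-f'(\hbar)\,1\otimes1\otimes1\,.
\end{equation}

{\em The role of unitarity.} In applications unitarity is imposed or verified
separately, see e.g. \cite{AZ,DLOZ}. The closest general result is due to
Polishchuk \cite[Theorem 1.4]{Pol2}. For a nondegenerate skew-symmetric
solution with expansion (\ref{cl}) he showed that (\ref{qybe}) holds if and
only if $U$ is scalar. He also showed that this is the case when the
${\rm sl}_N$ part of $r(z)$ has a period or has no infinitesimal symmetries.
Henrich \cite{Hen} extended the case without symmetries to solutions depending
on $z_a$ and $z_b$ separately. For degenerate solutions $U$ need not be scalar,
even under (\ref{cl}). Without (\ref{cl}) there are solutions with poles of
high order \cite{Pol2,BH}, and some of them satisfy (\ref{qybe}) while others
do not. Examples are given in Section \ref{sYB}.

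\medskip
{\em Purpose of the paper.}

\head{1. Unitarity in matrix form.} We show that a matrix version of the
unitarity condition, and of (\ref{cubic}), follows from (\ref{aybe}) and
(\ref{skew}).

\begin{theor}\label{th1}
Let $R$ be an invertible skew-symmetric solution of (\ref{aybe}). There are
meromorphic $\Mat^{\otimes2}$-valued germs $F$, $G$ with
$F_{12}(\hbar)=F_{21}(-\hbar)$ and $G_{12}(z)=G_{21}(-z)$ such that
\begin{equation}\label{FG}
U^\hbar(z)=F(\hbar)-G(z)
\end{equation}
and, for independent values of all arguments,
\begin{equation}\label{comm}
R_{13}F_{12}=F_{32}R_{13}\,,\qquad R_{13}G_{12}=G_{12}R_{13}\,.
\end{equation}
Moreover,
\begin{equation}\label{univ}
R^\eta_{12}R^\hbar_{13}R^\eta_{23}-R^\hbar_{23}R^\eta_{13}R^\hbar_{12}
=\big(F_{12}(\eta)-F_{23}(\hbar)\big)R^{\hbar+\eta}_{13}\,.
\end{equation}
\end{theor}

\head{2. Criterion for the Yang-Baxter equations.} For an invertible solution
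the function $S(z)=\res_{\hbar=0}R^\hbar(z)$ is holomorphic at $z=0$, see
(\ref{poles}). Put $S=S(0)$.

\begin{theor}\label{th2}
For an invertible skew-symmetric solution of (\ref{aybe}) the following are
equivalent:
\begin{itemize}
\item[(a)] the quantum Yang-Baxter equation (\ref{qybe}) holds;
\item[(b)] the equation with two Planck constants (\ref{two}) holds;
\item[(c)] the identity (\ref{cubic}) holds with some scalar function $f$;
\item[(d)] the principal part of $U^\hbar(z)$ at $\hbar=0$ is scalar;
\item[(e)] either $S^2=0$, or the pole of $R$ at $\hbar=0$ is simple and $S$ is
invertible.
\end{itemize}
In the first case of (e) one can take $f=0$. In the second case
$S^2=\lambda\,1\otimes1$, and one can take $f=\lambda\wp$ for some, possibly
degenerate, Weierstrass function $\wp$.
\end{theor}

The unitarity condition implies both invertibility and (d). So Theorem
\ref{th2} replaces the hypothesis of \cite{LOZ} by one which is necessary and
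sufficient for invertible solutions.

\head{3. Solutions with a classical limit.} For these no further hypothesis is
needed.

\begin{corol}\label{cor}
Every skew-symmetric solution of (\ref{aybe}) with expansion (\ref{cl})
satisfies (\ref{cubic}), (\ref{two}), (\ref{qybe}) and (\ref{cyc}), where $f$
is a possibly degenerate Weierstrass function.
\end{corol}

This removes from the derivation of (\ref{qybe}) in \cite{Pol2} both the
nondegeneracy and the condition on periods or symmetries. We will see that
skew-symmetry cannot be dropped from Corollary \ref{cor}, and that
invertibility cannot be dropped from Theorem \ref{th2}. We do not know whether
Theorem \ref{th1} holds in full for non-invertible solutions. The results of
Section \ref{sH} do apply to them.

\section{Trace map of an $R$-matrix}\label{sH}

In this section $R$ is any skew-symmetric solution of (\ref{aybe}). The
arguments of $R$ are small, and a Laurent expansion in one variable is taken at
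generic values of the others. By (\ref{skew}),
\begin{equation}\label{Usym}
U^\hbar_{12}(z)=-R^\hbar_{12}(z)R^{-\hbar}_{12}(z)=U^{-\hbar}_{21}(-z)\,.
\end{equation}
For $X=\sum X^{(1)}\otimes X^{(2)}\in\Mat^{\otimes2}$ and $a\in\Mat$ we write
$X\langle a\rangle=\sum X^{(1)}aX^{(2)}$. The {\em coefficients} of $X$ are the
matrices $(1\otimes\al)X$, $\al\in\Mat^*$.

\head{Coefficient algebra and dual $R$-matrix.} Equation (\ref{aybe}) for
$(a,b,c)=(1,3,2)$ can be written as
\begin{equation}\label{mult}
R^\hbar_{12}R^\eta_{13}=R^{\hbar+\eta}_{13}R^\hbar_{32}
+R^\eta_{23}R^{\hbar+\eta}_{12}\,.
\end{equation}
Hence the linear span $\mA$ of the coefficients of all values of $R$ is a
subalgebra of $\Mat$. By (\ref{skew}), $R$ takes values in $\mA\otimes\mA$, and
so do its derivatives and Laurent coefficients.

We use the known symmetry between the two arguments (cf. \cite{LOZ,LP}). Let
$P$ be the permutation operator, and put
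\[
\check R^{\,z}(\hbar)=R^\hbar(z)P\,.
\]
This function is skew-symmetric. Since
$P_{12}P_{23}=P_{13}P_{12}=P_{23}P_{13}$, equation (\ref{aybe}) for $\check R$
turns into (\ref{mult}) when the permutations are moved to the right. So
$\check R$ is again a solution. Objects attached to it are marked by a check.
For example, $\check U^z(\hbar)=-U^\hbar(z)$.

\head{Principal part at $z=0$.} Let $\equiv$ denote equality up to terms
regular at $x=0$. From (\ref{aybe}) and (\ref{mult}) we get
\begin{align}
R^{\eta+\ep}_{12}(x)R^\ep_{23}(y)&\equiv R^\ep_{13}(y+x)R^\eta_{12}(x)\,,
\label{p1}\\
R^\eta_{12}(x)R^\ep_{13}(y+x)&\equiv R^\ep_{23}(y)R^{\eta+\ep}_{12}(x)\,.
\label{p2}
\end{align}
The principal part is encoded in the following polynomial in $p$:
\[
C(s)=C(\eta,p)=\res_{x=0}e^{px}R^\eta(x)\,,\qquad s=(\eta,p)\,.
\]
Let $B_s\subset\mA$ be the space of coefficients of $C(s)$. Relation (\ref{p2})
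means that
\begin{equation}\label{p3}
\sum_{j\ge0}\frac1{j!}\,\p_p^jC_{12}(\eta,p)\,\p_y^jR^\ep_{13}(y)
=R^\ep_{23}(y)\,C_{12}(\eta+\ep,p)\,.
\end{equation}
Multiply this by $e^{qy}$ and take the residue at $y=0$. Then $\p_y$ becomes
$-q$. With $s=(\eta,p-q)$ and $t=(\ep,q)$ we obtain
\begin{equation}\label{cas}
C_{12}(s)C_{13}(t)=C_{23}(t)C_{12}(s+t)\,,\quad\hbox{i.e.}\quad
C(s)\,b_1=b_2\,C(s+t)\ \hbox{ for } b\in B_t\,.
\end{equation}
In particular, $B_sB_t\subset B_{s+t}$.

The pole of $R$ may have any order, but after contraction with $\mA$ it is at
most simple.

\begin{predl}\label{prH}
There is a linear map $H:\mA\to\mA$, independent of $\eta$, such that
\begin{equation}\label{H}
R^\eta(x)\langle a\rangle=\frac{H(a)}{x}+O(1)\,,\qquad a\in\mA\,.
\end{equation}
It takes values in the center of $\mA$, is linear over the center, and
satisfies $H(ab)=H(ba)$.
\end{predl}

\pf{Proof} Formula (\ref{H}) says that $C(s)\langle a\rangle$ does not depend
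on $s$. It is enough to prove this for $a=w(y)$, where
$w(z)=(1\otimes\beta)R^\ep(z)$ and $\ep,y$ are fixed and generic. Fix
$\al\in\Mat^*$ and consider the operator
\begin{equation}\label{Ks}
K_s:\ \Mat\to B_s\,,\qquad K_s(b)=(1\otimes\al)\big((ba)_2\,C(s)\big)\,.
\end{equation}
Writing it as a sum of rank one operators, we find
$\tr K_s=\al(C(s)\langle a\rangle)$. This is also the trace of its restriction
to $B_s$. For $b\in B_s$, $s=(\eta,p)$, relation (\ref{cas}) gives
$b_2\,C(\eta-\ep,p')=C(-\ep,p'-p)\,b_1$ for all $p'$. Differentiate at $p'=p$
and use (\ref{p3}):
\[
b_2a_2\,C(s)=\sum_j\frac1{j!}\,b_2\,\p_p^jC(\eta-\ep,p)\,\big(\p^jw(y)\big)_1
=\sum_j\frac1{j!}\,\p_p^jC(-\ep,0)\,\big(b\,\p^jw(y)\big)_1\,.
\]
Thus on $B_s$ the operator $K_s$ coincides with
\begin{equation}\label{K}
K(b)=\sum_jc_j\,b\,\p^jw(y)\,,\qquad
c_j=\frac1{j!}(1\otimes\al)\,\p_p^jC(-\ep,0)\,,
\end{equation}
which does not depend on $s$. So $\al(C(s)\langle a\rangle)$ is the trace of
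the fixed operator $K$ on an invariant subspace. Such traces form a finite set.
Since $\al(C(s)\langle a\rangle)$ is meromorphic in $s$, it is constant. This
proves (\ref{H}), with $H(a)=C(s)\langle a\rangle$.

Linearity over the center is clear. Now let $a\in\mA$ be arbitrary. Apply
$\beta$ to the third factor of (\ref{p1}), (\ref{p2}), apply
$X\mapsto X\langle a\rangle$ to the first two, and take the residue at $x=0$
using (\ref{H}). This gives $H(a)w(y)=w(y)H(a)$ and $H(w(y)a)=H(aw(y))$. The
matrices $w(y)$ span $\mA$. $\blacksquare$

\medskip
If $R=C/z$, where $C$ is the Casimir element of a symmetric Frobenius algebra,
then $H$ is the Higman trace. In that case its expression through traces of
left and right multiplications is classical, see e.g. \cite{JL}.

\head{Formula for $R_{12}R_{21}$.} Let $r(z)$ be the coefficient of $\hbar^0$
in $R^\hbar(z)$, whatever the order of the pole. Accordingly,
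$\check r(\hbar)$ is the coefficient of $z^0$ in $R^\hbar(z)P$. We write $H_i$
for $H$ acting on the $i$-th tensor factor. The contraction of (\ref{aybe})
used below comes from \cite[Lemma 1.7]{Pol2}, where it is applied to solutions
with simple poles $1\otimes1/\hbar$ and $cP/z$.

\begin{predl}\label{prU}
The functions $H_1\p_zR^\ep(z)$ and $H_2\p_zR^\ep(z)$ are regular at $\ep=0$,
and
\begin{equation}\label{U}
U^\hbar(z)=H_1\,r'(z)-\check H_2\,\check r'(\hbar)
=H_2\,r'(z)-\check H_1\,\check r'(\hbar)\,.
\end{equation}
\end{predl}

\pf{Proof} For $Q,X\in\Mat^{\otimes2}$ put
$Q\circ X=\sum Q\langle X^{(1)}\rangle\otimes X^{(2)}$. The same tensor is
obtained by applying $a\mapsto(XP)_{21}\langle a\rangle$ to the second factor
of $QP$. Indeed, for $Q=E_{ij}\otimes E_{kl}$ and $X=E_{ab}\otimes E_{cd}$ both
rules give $\delta_{ja}\delta_{bk}E_{il}\otimes E_{cd}$.

Apply the map
\begin{equation}\label{contr}
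a\otimes b\otimes c\mapsto ac\otimes b
\end{equation}
to (\ref{aybe}) written for
$R_{12}^{\hbar+\ep}(z+\delta)R^\hbar_{23}(-z)$. In view of (\ref{skew}) we get
\begin{align*}
R^{\hbar+\ep}_{12}(z+\delta)R^\hbar_{21}(-z)
&=R^\hbar(\delta)\circ R^\ep(z+\delta)-R^{\hbar+\ep}(\delta)\circ R^\ep(z)\\
&=R^\hbar(\delta)\circ\big(R^\ep(z+\delta)-R^\ep(z)\big)
-\big(R^{\hbar+\ep}(\delta)-R^\hbar(\delta)\big)\circ R^\ep(z)\,.
\end{align*}
By (\ref{H}), the coefficient of $\delta^0$ is
\[
R^{\hbar+\ep}_{12}(z)R^\hbar_{21}(-z)=H_1\p_zR^\ep(z)-Q\circ R^\ep(z)\,,\qquad
QP=\check r(\hbar+\ep)-\check r(\hbar)\in\check\mA\otimes\check\mA\,.
\]
For $a\in\check\mA$, Proposition \ref{prH} applied to $\check R$ gives
\[
(R^\ep(z)P)_{21}\langle a\rangle=-\check R^{-z}(-\ep)\langle a\rangle
=\check H(a)/\ep+O(1)\,.
\]
Hence $Q\circ R^\ep(z)=\check H_2\check r'(\hbar)+O(\ep)$. Therefore
$H_1\p_zR^\ep(z)$ is regular at $\ep=0$, and the first formula in (\ref{U})
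follows. The statements with $H_2$ are obtained from these by (\ref{skew}) and
(\ref{Usym}). $\blacksquare$

\head{Cubic relation.} We also need the identity \cite[Lemma 1.6]{Pol2}
\begin{equation}\label{YU}
Y(\eta,\hbar)=U^\eta_{12}R^{\hbar+\eta}_{13}
-R^{\hbar+\eta}_{13}U^{-\hbar}_{12}\,,
\end{equation}
which in an equivalent form underlies the proof in \cite{LOZ}. To get it, take
two instances of (\ref{aybe}),
\[
R^\eta_{21}R^{\hbar+\eta}_{13}
=-R^{\hbar+\eta}_{23}R^{\hbar}_{12}+R^\hbar_{13}R^\eta_{23}\,,\qquad
R^\eta_{12}R^{\hbar+\eta}_{23}
=R^{\hbar+\eta}_{13}R^{-\hbar}_{12}+R^\hbar_{23}R^\eta_{13}\,.
\]
Multiply the first by $R^\eta_{12}$ on the left and the second by
$R^\hbar_{12}$ on the right, and eliminate
$R^\eta_{12}R^{\hbar+\eta}_{23}R^\hbar_{12}$.

If $\check H=0$, then by (\ref{U}) the function $U$ does not depend on $\hbar$,
and its coefficients commute with $\mA$. Thus
\begin{equation}\label{zero}
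\check H=0\quad\Longrightarrow\quad Y(\eta,\hbar)=0\,.
\end{equation}
For example, every skew-symmetric solution with zero residue at $\hbar=0$,
invertible or not, satisfies (\ref{cubic}) with $f=0$.

\section{Unitarity in matrix form}

From now on $R$ is invertible, and hence so is $\check R$. Then $1\in\mA$, and
$R^{-1}$ takes values in $\mA\otimes\mA$. Put $Z=H(\mA)$ and
$\check Z=\check H(\check\mA)$. By Proposition \ref{prH},
\begin{equation}\label{ZZ}
j_1R=Rj_1\,,\ \ j_2R=Rj_2\quad(j\in Z)\,,\qquad
k_1R=Rk_2\,,\ \ k_2R=Rk_1\quad(k\in\check Z)\,.
\end{equation}
It follows that $Z\cap\check Z\subset\C1$. Also $\check Z\subset\mA$, because
$k_1=Rk_2R^{-1}$.

\head{Poles.} Fix generic $\eta,y$ and write (\ref{aybe}) as
\[
R^\hbar_{12}(z)=\big(R^\eta_{13}(z+y)R^{\hbar-\eta}_{12}(z)
+R^{\eta-\hbar}_{23}(y)R^\hbar_{13}(z+y)\big)R^\eta_{23}(y)^{-1}\,.
\]
Near $(\hbar,z)=(0,0)$ the first term can be singular only at $z=0$, and the
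second only at $\hbar=0$. So
\begin{equation}\label{poles}
R^\hbar(z)=z^{-k}X(\hbar,z)+\hbar^{-l}\tilde X(\hbar,z)
\end{equation}
with holomorphic $X,\tilde X$. In particular, the principal part of $R$ in
either variable is holomorphic in the other one.

\head{Traces of products.} Formula (\ref{U}) will give Theorem \ref{th1} up to
a constant term $a_1+a_2$ in $U$. This is the term which appears in
\cite[Lemma 1.7]{Pol2}, and it can occur only if $1\in Z$. The next proposition
will allow us to absorb it into $F$ and $G$.

Suppose that $1\in Z$. Let $\sigma$ be an irreducible representation of $\mA$,
so that $\sigma(\mA)$ is a full matrix algebra. The matrix
$\sigma(H(a))=\sigma(C(s)\langle a\rangle)$ is scalar, depends only on
$\sigma(a)$, and vanishes when $a$ is a commutator. Since $1\in Z$, we get
\begin{equation}\label{sig}
\sigma(H(a))=c_\sigma\tr\sigma(a)\cdot1\,,\qquad c_\sigma\neq0\,.
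\end{equation}
This holds for every $\sigma$, so $H(1)$ is invertible.

Fix one $\sigma$, a small $\xi\ne0$, and a finite set $\Sigma$ of points close
to $0$. Let $W$ be the linear span of the $\mA$-valued functions
\begin{equation}\label{W}
w_1(z)\cdots w_n(z)\,,\qquad
w_i(z)=\p^{j_i}(1\otimes\al_i)R^{(-1)^i\xi}(z-u_i)\,,
\end{equation}
where $n\ge2$ is even, $j_i\ge0$, $\al_i\in\Mat^*$ and $u_i\in\Sigma$. The
space $W$ is closed under multiplication and under $\p=\p_z$. By (\ref{Usym})
it contains the coefficients of $U^{-\xi}(z-u)$ for $u\in\Sigma$. Put
$\mT=\tr\sigma(W)$.

\begin{predl}\label{prT}
Let $1\in Z$. Then:

1. $\p^2H(W)$ lies in the span of the coefficients of $\p^jU^{-\xi}(z-u)$,
where $j\ge1$ and $u\in\Sigma$;

2. $\mT$ contains no polynomial of degree one.
\end{predl}

\pf{Proof} Let $\xi_i,z_i$ be independent variables, and
$\ep=\xi_1+\dots+\xi_n$. By (\ref{mult}) and induction on $n$, the product
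\[
\Pi=R^{\xi_1}_{01}(z-z_1)\cdots R^{\xi_n}_{0n}(z-z_n)
\]
is a finite sum of terms $L\,R^\ep_{0i}(z-z_i)\,\tilde L$. Here $L,\tilde L$
are products of factors $R^\zeta_{jl}(z_j-z_l)$ with $1\le j\ne l\le n$, and
$\zeta$ is one of the $\xi_m$ or a partial sum $\xi_1+\dots+\xi_m$ with $m<n$.
So $L,\tilde L$ do not depend on $z$, act trivially in the factor $0$, and
restrict to meromorphic functions on the hyperplane $\ep=0$. By Proposition
\ref{prU}, on this hyperplane
\[
\p_zH_0\Pi=\sum L\,\Gamma_{0i}(z-z_i)\,\tilde L\,,\qquad\Gamma=H_1r'\,.
\]
Differentiate this $j_i$ times in each $z_i$. Restrict the result to a generic
line in the hyperplane through the point $\xi_i=(-1)^i\xi$, $z_i=u_i$, and take
the constant term of the Laurent expansion at this point. The left side is
regular there for $z\notin\Sigma$. On the right side only finitely many
derivatives of $\Gamma$ contribute. Hence $\p H(W)$ lies in the
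$\C[\p]$-module generated by the coefficients of $\Gamma(z-u)$, $u\in\Sigma$.
Since $\p\Gamma=\p U^{-\xi}$ by (\ref{U}), the first statement follows.

The ring $\C[\p]$ is Noetherian and the kernel of $\p$ is finite-dimensional.
So $H(W)$ is a finitely generated $\C[\p]$-module. By the first statement,
every $q\in\p^2H(W)$ belongs to $W$. The values of $q$ are central, so
$qH(w)=H(qw)\in H(W)$ for all $w\in W$. Applying (\ref{sig}), we see that $\mT$
is a finitely generated $\C[\p]$-module with $(\p^2\mT)\mT\subset\mT$. It
contains $\tr\sigma(w)^k$ for all $w\in W$ and $k\ge1$. The second statement
now follows from Proposition \ref{prA} in the Appendix. $\blacksquare$

\medskip
\pf{Proof of Theorem \ref{th1}} By (\ref{U}), $U$ is the sum of a function of
$z$ and a function of $\hbar$. Comparison of the two formulae in (\ref{U})
shows that $\p_zU\in Z\otimes Z$ and $\p_\hbar U\in\check Z\otimes\check Z$.
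The values of $U$ lie in
\[
(Z\otimes\Mat+\Mat\otimes\check Z)\cap(\Mat\otimes Z+\check Z\otimes\Mat)
=Z\otimes Z+\check Z\otimes\check Z+E\otimes\Mat+\Mat\otimes E\,,
\]
where $E=Z\cap\check Z\subset\C1$. (The equality is seen in a basis of $\Mat$
adapted to both $Z$ and $\check Z$.) After averaging over the symmetry
(\ref{Usym}) we obtain
\begin{equation}\label{anom}
U^\hbar(z)=F(\hbar)-G(z)+a_1+a_2\,,\qquad
F\in\check Z\otimes\check Z\,,\quad G\in Z\otimes Z\,.
\end{equation}
Here $F$ and $G$ have the required symmetry, and they satisfy (\ref{comm}) by
(\ref{ZZ}). The matrix $a$ is constant, and $a=0$ if $E=0$.

Suppose that $E=\C1$. Since $U,F,G\in\mA\otimes\mA$, we have $a\in\mA$. We
claim that
\begin{equation}\label{claim}
a_2R-Ra_1\in(Z\otimes Z)\,R
\end{equation}
for generic values of the arguments of $R$. Write (\ref{aybe}) as
\[
R^{\xi+\ep}_{12}R^\xi_{23}=R^\xi_{13}R^\ep_{12}-R^\ep_{32}R^{\xi+\ep}_{13}\,,
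\]
apply $\p_{z_2}H_2$, and let $\ep\to0$ using Proposition \ref{prU}. By
(\ref{U}) and (\ref{anom}), we have $H_2r'(z)=-G(z)+a_1+X$ with a constant
$X\in\check Z\otimes\Mat$. The tensor $X$ drops out because
$X_{32}R_{13}=R_{13}X_{12}$. We are left with
\begin{equation}\label{lin}
\p_{z_2}H_2\big(R^\xi_{12}R^\xi_{23}\big)
=\big(G_{12}(z_1-z_2)-G_{32}(z_3-z_2)\big)R^\xi_{13}
+a_3R^\xi_{13}-R^\xi_{13}a_1\,.
\end{equation}
Fix generic $\xi,z_1,z_3$, and suppose that (\ref{claim}) fails for
$R^\xi(z_1-z_3)$. Choose a linear functional $\Phi$ on the factors $1,3$ which
vanishes on $(Z\otimes Z)R^\xi_{13}$ and equals $1$ on
$a_3R^\xi_{13}-R^\xi_{13}a_1$. The function
\[
w(z_2)=\Phi\big(R^\xi_{12}R^\xi_{23}\big)
=-\Phi\big(R^{-\xi}_{21}(z_2-z_1)R^\xi_{23}(z_2-z_3)\big)
\]
belongs to the space $W$ with $\Sigma=\{z_1,z_3\}$. By (\ref{lin}),
$\p H(w)=1$. Then $\tr\sigma(w)$ is a polynomial of degree one by (\ref{sig}),
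contrary to Proposition \ref{prT}. This proves (\ref{claim}).

Put $\tau=H(1)^{-1}H$. The map $\tau\otimes\tau$ is the identity on
$Z\otimes Z$, and it is invariant under conjugation in $\mA\otimes\mA$. By
(\ref{claim}), $a_2-Ra_1R^{-1}\in Z\otimes Z$. Applying $\tau\otimes\tau$ we
find
\[
a_2-Ra_1R^{-1}=\tau(a)_2-\tau(a)_1\,.
\]
So $a=j+k$, where $j=\tau(a)$ is central in $\mA$ and $k_2R=Rk_1$. Replace $F$
by $F+k_1+k_2$ and $G$ by $G-j_1-j_2$. This preserves their symmetry and
(\ref{comm}), and it turns (\ref{anom}) into (\ref{FG}).

Finally, substitute (\ref{FG}) into (\ref{YU}). The terms with $G$ cancel, and
$R_{13}F_{12}(-\hbar)=F_{23}(\hbar)R_{13}$. This gives (\ref{univ}).
$\blacksquare$

\section{Yang-Baxter equations}\label{sYB}

\head{Residue with zero square.} By (\ref{poles}), $C(\eta,p)$ is holomorphic
at $\eta=0$. So (\ref{cas}) and the formula $H(a)=C(s)\langle a\rangle$ remain
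valid there. Put $C=C(0,0)$ and $B=B_{(0,0)}$. Then $B$ is an algebra, and
$C_{21}=C_{12}$ by (\ref{skew}). Relation (\ref{cas}) with the indices $1,2$
interchanged gives $C_{12}C_{23}=C_{13}C_{12}$. Applying (\ref{contr}) we get
\begin{equation}\label{C2}
C^2=H_1C\,.
\end{equation}
For the dual solution, $\check C=SP$. This tensor commutes with $P$, so
$\check C^2=S^2$.

\begin{predl}\label{prN}
If $C^2=0$, then $H=0$.
\end{predl}

\pf{Proof} Let $I_0=\sum_pB_{(0,p)}$ and $I=\sum_sB_s$. We show in turn that
$B$, $I_0$ and $I$ are nilpotent.

By (\ref{C2}), $H(B)=0$. If $B$ is not nilpotent, it contains an idempotent
$e=(1\otimes\al)C\ne0$. The operator (\ref{Ks}) with $s=0$ and $a=e$ has trace
$\al(H(e))=0$. By (\ref{cas}) it acts on $B$ as the nonzero projection
$b\mapsto ebe$, whose trace is positive. Hence $B^n=0$ for some $n$.

Let $d\ge0$ bound the degree of $C(0,p)$ in $p$, and let $m=n(2d+1)$. Consider
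the ordered product
\[
\prod_{i=1}^m(1\otimes\al_i)\,C(0,p_i-p_{i-1})\,.
\]
It is a polynomial of degree at most $2d$ in each of $p_0,\dots,p_m$. At any
point of $\{0,\dots,2d\}^{m+1}$ some $n+1$ of the $p_i$ coincide. Since
$B_sB_t\subset B_{s+t}$, the product then contains $n$ consecutive blocks lying
in $B$, and so it vanishes. Therefore the polynomial is zero, and $I_0^m=0$.

In (\ref{p1}) replace $R_{12}$ by its principal part, put $\eta=0$, and
multiply by $R^\ep_{23}(y)^{-1}$ on the right. The first tensor factor shows
that $I\subset\mA I_0$. Likewise, (\ref{p2}) with $y$ replaced by $y-x$ shows
that $I\mA\subset I$. Hence $I^{m+1}\subset II_0^m=0$.

The matrices $c_j$ in (\ref{K}) belong to $I$. So $K$ is nilpotent, and its
trace $\al(H(a))$ on $B_s$ is zero. This holds for all $\al$ and for a set of
$a$ spanning $\mA$. $\blacksquare$

\medskip
\pf{Proof of Theorem \ref{th2}} The implications
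(c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate.

(a)$\Rightarrow$(d). At $\eta=\hbar$, formula (\ref{univ}) and invertibility
give $F_{12}(\hbar)=F_{23}(\hbar)$. So $F$ is scalar, and (d) follows from
(\ref{FG}).

For the next two implications, notice that
\begin{equation}\label{reg}
Y(\eta,\ep-\eta)=\big(F_{12}(\eta)-F_{32}(\eta-\ep)\big)R^\ep_{13}
\end{equation}
is regular at $\ep=0$, by the definition of $Y$.

(d)$\Rightarrow$(e). The principal part of $U$ at $\hbar=0$ is that of $F$. So
it is an even scalar function $f_-(\hbar)$. By (\ref{U}), (\ref{poles}) and
(\ref{C2}), its coefficient of $\hbar^{-2}$ is $\check H_1\check C=S^2$. If
$f_-=0$, then $S^2=0$.

Let $f_-\ne0$, and write $R^\ep=\sum_{i\ge-l}\ep^iR^{[i]}$ with
$R^{[-l]}\ne0$. If $l\ge2$, the coefficient of $\ep^{1-l}$ in (\ref{reg})
gives
\[
\big(F_{12}(\eta)-F_{32}(\eta)\big)R^{[1-l]}_{13}
+F'_{32}(\eta)R^{[-l]}_{13}=0\,.
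\]
The principal part of this at $\eta=0$ is $f_-'(\eta)R^{[-l]}_{13}=0$, which is
impossible. So the pole is simple, and $U$ has a pole of order at most two.
Since $f_-$ is even, $f_-=\lambda/\hbar^2$ with $\lambda\ne0$. Thus
$S^2=\lambda\,1\otimes1$, and $S$ is invertible.

(e)$\Rightarrow$(c). If $S^2=0$, then $\check H=0$ by Proposition \ref{prN}
applied to $\check R$. By (\ref{zero}), (\ref{cubic}) holds with $f=0$. In the
second case of (e), the residue of (\ref{reg}) at $\ep=0$ gives
$F_{12}(\eta)=F_{32}(\eta)$. So $F\in1\otimes\Mat$, and by symmetry
$F\in\Mat\otimes1$. Thus $F=f\,1\otimes1$ with an even function $f$, and
(\ref{univ}) becomes (\ref{cubic}).

It remains to identify $f$ in the second case. We have seen that
$S^2=\lambda\,1\otimes1$. After subtracting a constant,
$f(\hbar)=\lambda\hbar^{-2}+O(\hbar^2)$. Pass to the dual solution and drop the
checks. Then $C^2=\lambda\,1\otimes1$, so $1\in Z$ by (\ref{C2}). Also
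$U^{-\xi}(z)+f(z)\,1\otimes1$ does not depend on $z$.

Take $\Sigma=\{0\}$. The space $W$ contains $f'\cdot1$ and a function
$f\cdot1+b$ with constant $b\in\mA$. Hence $f'$ and $ff'$ lie in $\mT$, and so
does
\[
h=12ff'-\lambda f'''\,.
\]
The function $h$ is odd and regular at $0$. By the first part of Proposition
\ref{prT}, $h''\in\C[\p]f'$. Every nonzero element of $\C[\p]f'$ has a pole at
$0$, so $h''=0$ and $h$ is a multiple of $z$. By the second part, $h=0$.
Therefore $\wp=f/\lambda$ satisfies $\wp'''=12\wp\wp'$ and
$\wp=z^{-2}+O(z^2)$. Two integrations give $(\wp')^2=4\wp^3-g_2\wp-g_3$. So
$\wp$ is a Weierstrass function, possibly degenerate. $\blacksquare$

\medskip
\pf{Proof of Corollary \ref{cor}} Expansion (\ref{cl}) implies that $R$ is
invertible and that (e) holds with $S=1\otimes1$. Theorem \ref{th2} gives
(\ref{cubic})--(\ref{qybe}) with $f=\wp$. Let $\eta\to-\hbar$ in (\ref{cubic})
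and use (\ref{skew}). We get
\[
R^\hbar_{21}R^\hbar_{13}R^\hbar_{32}+R^\hbar_{23}R^\hbar_{31}R^\hbar_{12}
=-\wp'(\hbar)\,1\otimes1\otimes1\,,
\]
which is (\ref{cyc}) with the indices $1,2$ interchanged. $\blacksquare$

\head{Examples.}

1. Let $J\ne0$ be a nilpotent matrix. By the Fay identity,
$R^\hbar(z)=\phi(z+J_1-J_2,\hbar)$ is a skew-symmetric solution with expansion
(\ref{cl}). Here $U=\wp(\hbar)-\wp(z+J_1-J_2)$ is not scalar. So the hypotheses
of Corollary \ref{cor} do not imply unitarity.

2. The dual solution $\phi(z,\hbar+J_1-J_2)P$ is of the type constructed in
\cite{BH}. Its residue $S=P$ is invertible, but the pole is not simple. So
(\ref{qybe}) fails, while (\ref{univ}) holds with $F=\wp(\hbar+J_1-J_2)$.

3. Let $x^2=0$, $x\neq0$. The tensor $x_1+x_2$ is the Casimir element of
$\C[x]/(x^2)$, cf. \cite{BFS}. The function $\big(1/z+(x_1+x_2)/\hbar\big)P$ is
an invertible skew-symmetric solution with simple poles. Its residue $S$ is
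nilpotent, but $S^2=2x_1x_2\ne0$, so (\ref{qybe}) fails. On the other hand, the
solutions $\omega/\hbar^n+P/z$ with $\omega_{12}\omega_{13}=0$ and
$\omega_{21}=(-1)^{n-1}\omega_{12}$ from \cite{Pol2} belong to the first case
of (e).

4. The function $1\otimes1/\hbar+E_{12}\otimes E_{23}$ solves (\ref{aybe}) and
has the form (\ref{cl}), but it is not skew-symmetric. The difference of the
two sides of (\ref{qybe}) is $-\hbar^{-1}E_{12}\otimes E_{13}\otimes E_{23}$.
So skew-symmetry is needed in Corollary \ref{cor}.

5. For $N\ge2$ the skew-symmetric solution $E_{11}\otimes E_{11}/\hbar$
satisfies (a) and (b), but none of (c), (d), (e). So invertibility is needed in
Theorem \ref{th2}.

\appendix
\section{Appendix: growth of traces}

The dimension count in the following proof is the standard one from the theory
of holonomic functions.

\begin{predl}\label{prA}
Let $\mT$ be a finitely generated $\C[\p]$-module of meromorphic functions on a
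disc, such that $(\p^2\mT)\mT\subset\mT$. Let $w(z)$ be a meromorphic
$n\times n$ matrix with $\tr w^k\in\mT$ for all $k\ge1$. Then $\tr w$ is not a
polynomial of degree one.
\end{predl}

\pf{Proof} Assume the contrary. After rescaling $w$ and shifting $z$ we have
$\tr w=z$. Then $z\in\mT$, so the operator $\theta=z\p^2$ preserves $\mT$.

Let $t_1,\dots,t_m$ generate $\mT$, and let $\mT_k$ be the span of their
derivatives of order at most $k$. Choose $d\ge1$ with
$\theta\mT_0\subset\mT_d$. Since $\theta\p^j=\p^j\theta-j\p^{j+1}$, we have
$\theta\mT_k\subset\mT_{k+d}$. The $(k+1)^2$ operators $\theta^i\p^j$ with
$0\le i,j\le k$ are linearly independent, because their leading terms are
$z^i\p^{2i+j}$. They map $t_l$ into $\mT_{k(d+1)}$, whose dimension is $O(k)$.
Taking $k$ large, we see that each $t_l$ satisfies a nontrivial linear
differential equation with polynomial coefficients.

Hence $\C(z)\mT$ is a nonzero finite-dimensional space over $\C(z)$. It is
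preserved by multiplication by $t_l''$, so each $t_l''$ is an algebraic
function. Choose a ray which starts in the disc and avoids the finitely many
singular points of these functions. All elements of $\mT$ continue analytically
along it. By the Puiseux expansions of the $t_l''$ at infinity, there is one
$M\ge0$ such that the $t_l$ and all their derivatives are $O(|z|^M)$ on the
ray. So every element of $\mT$ is $O(|z|^M)$.

Let $p_k$ be the continuation of $\tr w^k$. The polynomial relations which
express $p_k$ through $p_1,\dots,p_n$ persist along the ray. Therefore
$p_k(z)=\sum_{i=1}^n\mu_i(z)^k$ for all $k$, with some numbers $\mu_i(z)$. Fix
$k>nM$. Newton's formulae applied to $p_k,p_{2k},\dots,p_{nk}$ show that the
elementary symmetric functions of $\mu_1^k,\dots,\mu_n^k$ are $O(|z|^{nM})$.
Hence $\mu_i^k=O(|z|^{nM})$, and so $\mu_i=o(|z|)$. This contradicts
$\sum_i\mu_i=z$. $\blacksquare$

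\end{document}
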